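# Critical temperature of noninteracting bosons in cubic optical lattices with all Bloch bands, at arbitrary fillings and depths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the condensation temperature of an ideal Bose gas in a cubic optical lattice without the single-band approximation. We prove that it lies below the temperature of the homogeneous gas at every filling factor $\nu$ and for any periodic profile. In the sinusoidal lattice it is the root of $\nu=cT+AT^{3/2}$, up to a relative error $O(\nu^{-2/3}\ln^2\nu)$ that is uniform in the lattice depth. The coefficient $c$ is given by an exact positive integral. The known linear law $T_c\propto J\nu$ holds at large filling if and only if $\nu\ll(E_R/J)^3$, where $J$ is the hopping amplitude and $E_R$ the recoil energy. We obtain the full crossover of the critical temperature and of the condensed fraction to homogeneous behavior.

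## I. Introduction

Cold atoms in standing light waves provide a Bose gas in a periodic potential of adjustable strength. Three orthogonal waves produce the cubic lattice

$$V_L(\mathbf r)=V_0\sum_{\alpha=1}^{3}\sin^2(k_0r_\alpha),\tag{1}$$

with spacing $a=\pi/k_0$ and dimensionless depth $s=V_0/E_R$, where $E_R=\hbar^2k_0^2/2m$. For large $s$ the lowest Bloch band is narrow and has the tight-binding form, with hopping amplitude

$$J\simeq\frac{4}{\sqrt\pi}\,E_R\,s^{3/4}e^{-2\sqrt s}.\tag{2}$$

The usual treatment keeps only this band. Within it, Rakhimov and Askerzade [1,2] found that the critical temperature at large filling $\nu=\rho a^3$ is

$$T_c\simeq\frac{2J\nu}{C_3},\qquad C_3=\int_{[0,1]^3}\frac{d^3k}{\sum_\alpha(1-\cos\pi k_\alpha)}=0.50546\ldots,\tag{3}$$

where $C_3$ is Watson's integral [3]. They also found that the condensed fraction tends to $1-T/T_c$ and the heat capacity per site to unity. The linear law appears in Refs. [4–6] as well. However, Eq. (3) makes $T_c$ grow without bound, so at large filling it must reach the excited bands. The single-band model cannot say where the law then fails or what replaces it.

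Excited bands have been included numerically, and as approximate corrections, for trapped lattice gases [5,7]. Numerical studies with the full spectrum of a biparabolic one-dimensional lattice [8] and of Kronig–Penney layers and tubes [9,10] found $T_c$ below the value $T_0$ of the homogeneous gas of equal density. It is known rigorously that a periodic potential increases the effective mass [11], but this settles the comparison only as $\nu\to0$. We are not aware of a proof for general $\nu$, or of a large-filling law with an error controlled uniformly in the depth.

In the present work we keep all bands and prove the following.

1. At every filling and for any periodic profile, $T_c<T_0$. Each additional modulated direction lowers $T_c$ further [Eq. (13)].
2. In the lattice (1), $T_c$ is the root of
$$\nu=cT+AT^{3/2},\qquad A=\tfrac18\pi^{3/2}\zeta(3/2)=1.818\ldots,\tag{4}$$
up to a relative error $O(\nu^{-2/3}\ln^2\nu)$, uniformly in $s$ [Eq. (21)]. The exponent $2/3$ is optimal. The coefficient $c(s)$ is given exactly by Eq. (19).
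3. At large filling, Eq. (3) is asymptotically correct if and only if $\nu(J/E_R)^3\to0$ [Eq. (23)].
4. In deep lattices a single equation gives $T_c$ at all $\nu>0$, with a relative error exponentially small in $\sqrt s$ [Eq. (25)].

The gas is three-dimensional and in the thermodynamic limit, and $\nu$ need not be an integer. Section II treats the critical temperature, Sec. III the condensed fraction and the heat capacity, and Sec. IV summarizes. We set $\hbar=k_B=1$ and measure energies in $E_R$ and lengths in $1/k_0$, so that $a=\pi$.

## II. The critical temperature

A homogeneous gas has $\mathcal N_0(E)=\pi E^{3/2}/6$ one-particle states below the energy $E$ in a volume $a^3$. It condenses when the chemical potential reaches the bottom of the spectrum. With $b(x)=1/(e^x-1)$ this gives

$$\nu=\int b(E/T_0)\,d\mathcal N_0(E)=AT_0^{3/2}.\tag{5}$$

Now switch on the potential $\sum_\alpha v(r_\alpha)$, where for the moment $v$ is any continuous nonconstant function of period $\pi$. Let $e_0$ be the bottom of the spectrum of $-d^2/dx^2+v$, and put $h=-d^2/dx^2+v-e_0$.

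Let $h_k$ denote $h$ on one period with the Bloch condition $u(x+\pi)=e^{i\pi k}u(x)$, $|k|\le1$. Its eigenvalues are the bands $\varepsilon_1(k)\le\varepsilon_2(k)\le\cdots$. For $v=0$ they are the numbers $(k+2j)^2$, $j\in\mathbb Z$, which we list in increasing order as $\varepsilon_n^0(k)$. Writing $\langle\cdot\rangle$ for the average over the Brillouin zone, we define

$$\theta(\tau)=\sum_n\big\langle e^{-\tau\varepsilon_n}\big\rangle,\qquad\theta_0(\tau)=\sum_n\big\langle e^{-\tau\varepsilon_n^0}\big\rangle=\frac12\sqrt{\frac\pi\tau}.\tag{6}$$

Let $\mathcal N(E)$ be the number of three-dimensional states per site below $E$, with $E$ counted from the bottom of the spectrum. The critical filling is

$$\nu_c(T)=\int b(E/T)\,d\mathcal N(E)=\sum_{l\ge1}\theta(l/T)^3,\tag{7}$$

and $T_c$ is the root of $\nu_c(T)=\nu$. Since $xb(x)$ decreases, $\nu_c(T)/T$ increases with $T$. Hence, for every $T>0$,

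$$T/T_c\ \text{ lies between }\ 1\ \text{ and }\ \nu_c(T)/\nu.\tag{8}$$

### Comparison with the homogeneous gas

Let $\psi>0$ be the periodic solution of $h\psi=0$. The standard ground-state factorization reads

$$h_k=D_k^\dagger D_k,\qquad D_k=-i\,\psi\,\frac{d}{dx}\,\psi^{-1}.$$

For $k\ne0$,

$$(D_k^{-1}u)(x)=\frac{i\,\psi(x)}{e^{i\pi k}-1}\int_x^{x+\pi}\frac{u(y)}{\psi(y)}\,dy.\tag{9}$$

On one period this kernel has modulus $\psi(x)/[\psi(y)|e^{i\pi k}-1|]$. Its squared Hilbert–Schmidt norm therefore gives the sum rule

$$\sum_{n\ge1}\frac1{\varepsilon_n(k)}=\frac1{2J(1-\cos\pi k)},\qquad\frac1J\equiv\int_0^\pi\psi^2dx\int_0^\pi\psi^{-2}dx.\tag{10}$$

We take this as the definition of $J$ at any depth, and check below that it agrees with Eq. (2).

The terms with $n\ge2$ stay bounded as $k\to0$, so $\varepsilon_1(k)\sim\pi^2Jk^2$. The Cauchy–Schwarz inequality gives $\pi^2J<1$, which is the familiar increase of the effective mass. In particular, $\varepsilon_1(k)<k^2$ for small $k\neq0$.

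The higher bands can be pushed upward, so the effective mass alone does not decide the sign of $T_c-T_0$. The key observation is that $D_k$ is similar to $-i\,d/dx$. Its eigenvalues are thus the free momenta $k+2j$, while its singular values are $\sqrt{\varepsilon_n(k)}$.

Weyl's inequality [12] states that, for a compact operator, the product of the $M$ largest moduli of eigenvalues is at most the product of the $M$ largest singular values. Applied to $D_k^{-1}$ it yields

$$\prod_{n=1}^M\varepsilon_n(k)\le\prod_{n=1}^M\varepsilon_n^0(k),\qquad M=1,2,\ldots\tag{11}$$

Put $\ln_+y=\max(\ln y,0)$. Since $\sum_n\ln_+(\Lambda/\varepsilon_n)=\max_{M\ge0}\ln\prod_{n\le M}(\Lambda/\varepsilon_n)$, we obtain

$$\sum_n\ln_+\frac{\Lambda}{\varepsilon_n(k)}\ \ge\ \sum_n\ln_+\frac{\Lambda}{\varepsilon^0_n(k)}\qquad\text{for all }\Lambda>0.\tag{12}$$

The inequality is strict when $k\ne0$ is small and $k^2<\Lambda<1$.

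Suppose now that the potential $v$ acts in $d$ of the three directions. The critical filling is then

$$\nu^{(d)}(T)=\sum_{l\ge1}\big(\theta^d\theta_0^{3-d}\big)(l/T).$$

For $d=1$, Eq. (6) gives

$$\nu^{(1)}(T)=\frac{\pi T}{4}\sum_n\langle f(\varepsilon_n)\rangle,\qquad f(E)=-\ln\big(1-e^{-E/T}\big).$$

The same formula with $\varepsilon_n^0$ gives $\nu^{(0)}$. Integration by parts shows that

$$f(E)=\int_0^\infty\ln_+(\Lambda/E)\,\big[\Lambda f'(\Lambda)\big]'\,d\Lambda .$$

The weight is positive, because $\Lambda f'(\Lambda)=-(\Lambda/T)\,b(\Lambda/T)$ increases. Equation (12) therefore implies $\nu^{(1)}>\nu^{(0)}$.

For $d=1,2$ we have, in addition,

$$\nu^{(d+1)}-2\nu^{(d)}+\nu^{(d-1)}=\sum_{l\ge1}\big[\theta^{d-1}\theta_0^{2-d}(\theta-\theta_0)^2\big](l/T)\ge0 .$$

Hence $\nu^{(3)}>\nu^{(2)}>\nu^{(1)}>\nu^{(0)}$ at every temperature. The corresponding critical temperatures obey

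$$\boxed{\,T_c=T_c^{(3)}<T_c^{(2)}<T_c^{(1)}<T_0\quad\text{for every }\nu>0\text{ and every nonconstant }v.\,}\tag{13}$$

Since $T_0\propto\nu^{2/3}$, no lattice of fixed depth can follow a linear law to arbitrarily large filling.

### Counting states in the sinusoidal lattice

We now take $v=s\sin^2x$. A constant trial function, and the bound $\sin^2x\le x^2$ on the whole line, give $e_0\le\min(s/2,\sqrt s)$.

We first show that $\varepsilon_2(k)\ge1$, using the argument of Ashbaugh and Benguria [13]. By the min-max principle, $\varepsilon_2(k)\ge\lambda$, where $\lambda$ is the second Neumann eigenvalue of $h$ on $(-\pi/2,\pi/2)$. The first Neumann eigenfunction is $\psi$. The second one, $\chi$, is odd and may be taken positive for $x>0$. We normalize both.

For $0<x<\pi/2$,

$$\psi^2(\chi/\psi)'=\lambda\int_x^{\pi/2}\psi\chi\,dy>0 .$$

Thus $\chi^2-\psi^2$, whose integral vanishes, is negative for $|x|<x_0$ and positive for $|x|>x_0$, for some $x_0$. Consequently

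$$\frac{d\lambda}{ds}=\int_{-\pi/2}^{\pi/2}(\sin^2x-\sin^2x_0)(\chi^2-\psi^2)\,dx>0 .$$

Since $\lambda=1$ at $s=0$, the claim follows.

The min-max principle also gives $\varepsilon_n\ge(n-1)^2-e_0$. Combined with $\varepsilon_n\ge1$, this yields $\varepsilon_n\ge(n-1)^2/(1+e_0)$ for $n\ge2$. Hence

$$\sum_{n\ge2}\frac1{\varepsilon_n}\le\sigma\equiv\frac{\pi^2}{6}\Big(1+\frac s2\Big).$$

The sum rule (10) now confines the lowest band:

$$(1-4J\sigma)\,\varepsilon_1(k)\le2J(1-\cos\pi k)\le\varepsilon_1(k).\tag{14}$$

The classical asymptotics of Mathieu's equation [14] state that, as $s\to\infty$,

$$\varepsilon_1(1)\sim\frac{16}{\sqrt\pi}s^{3/4}e^{-2\sqrt s},\qquad\varepsilon_2(k)\sim2\sqrt s .$$

With Eq. (14) at $k=1$, the first of these confirms Eq. (2).

Next consider $\Delta\mathcal N=\mathcal N-\mathcal N_0$. From $0\le v\le s$ we have

$$\mathcal N_0\big((E-3s)_+\big)\le\mathcal N(E)\le\mathcal N_0(E+3e_0).$$

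For $E<1$ only the lowest band contributes, so $\mathcal N\le1$. For $E\ge1$ the upper bound gives $\Delta\mathcal N\le\frac\pi4\,3e_0\sqrt{1+3e_0}\,\sqrt E$. Moreover $3e_0\sqrt{1+3e_0}\le4s$, as one sees by using $e_0\le s/2$ for $s\le4$ and $e_0\le\sqrt s$ for $s\ge4$. Therefore

$$-\frac{3\pi}{4}s\sqrt E\ \le\ \Delta\mathcal N(E)\ \le\ \pi s\sqrt E+\mathbf 1_{\{E<1\}}.\tag{15}$$

### The critical filling

By Eq. (14), $\mathcal N(E)=O(E^{3/2})$ as $E\to0$. Together with Eq. (15), this shows that the integral

$$c\equiv\int_0^\infty\frac{\Delta\mathcal N(E)}{E^2}\,dE=\int_0^\infty\big[\theta(\tau)^3-\theta_0(\tau)^3\big]\,d\tau\tag{16}$$

converges absolutely. The two forms agree by Fubini's theorem.

Write $-b'(x)=x^{-2}-w(x)$, where

$$w(x)=\frac1{x^2}-\frac1{4\sinh^2(x/2)}>0 .$$

Integrating Eq. (7) by parts gives the exact identity

$$\nu_c(T)=AT^{3/2}+cT+R(T),\qquad R(T)=-\int_0^\infty w(x)\,\Delta\mathcal N(Tx)\,dx.\tag{17}$$

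Since $w=-(1/x-b)'$, and $\int_0^\infty x^{-1/2}(b-1/x)\,dx=\sqrt\pi\,\zeta(1/2)$, we have

$$\int_0^\infty w\,dx=\frac12,\qquad\int_0^\infty\sqrt x\,w\,dx=\frac{\sqrt\pi}{2}\,|\zeta(1/2)| .$$

Inserting Eq. (15), we find that for all $T>0$ and all $s\ge0$,

$$\boxed{\,-\tfrac12-4Bs\sqrt T\ \le\ \nu_c(T)-cT-AT^{3/2}\ \le\ 3Bs\sqrt T,\,}\tag{18}$$

where $B=\frac18\pi^{3/2}|\zeta(1/2)|=1.016\ldots$

### The coefficient $c$

We derive a formula for $c$ that holds for any separable potential $\sum_\alpha v_\alpha(r_\alpha)$ with continuous periodic $v_\alpha$. The shapes and periods may differ, and states are counted per volume $\pi^3$. Equations (16) and (17) remain valid with $\theta^3$ replaced by $\theta_1\theta_2\theta_3$. Since $|\Delta\mathcal N|\le\mathrm{const}\,\sqrt E$, we still have $R=O(\sqrt T)$.

Let $p_\alpha(z)$ be the quasimomentum in direction $\alpha$, as a function of the complex energy $z$ counted from the bottom of the spectrum. We use its standard properties [15]:

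- It is analytic for $\operatorname{Im}z>0$, continuous up to the real axis, and purely imaginary for $z\le0$.
- For $E>0$, $\operatorname{Re}p_\alpha(E)$ is the number of states below $E$ per length $\pi$.
- For $E>0$, $\gamma_\alpha(E)=\operatorname{Im}p_\alpha(E)$ vanishes in the bands and is positive in the gaps. It is the decay rate of the evanescent Bloch wave.
- In the closed upper half-plane, $|p_\alpha(z)|\le\mathrm{const}\,|z|^{1/2}$ and $|p_\alpha(z)-\sqrt z|\le\mathrm{const}\,|z|^{-1/2}$.

Define

$$\Theta_\alpha(z)=\int_0^\infty p_\alpha(yz)\,e^{-y}dy,\qquad\Theta_0(z)=\tfrac12\sqrt{\pi z}.$$

These functions are analytic in the upper half-plane, obey the same bounds with $\Theta_0$ in place of $\sqrt z$, and are purely imaginary for $z<0$. On the positive axis,

$$\Theta_\alpha(1/\tau)=\theta_\alpha(\tau)+i\eta_\alpha(\tau),\qquad\eta_\alpha(\tau)=\tau\int_0^\infty\gamma_\alpha(E)\,e^{-\tau E}dE\ge0 .$$

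The function $G(z)=(\Theta_1\Theta_2\Theta_3-\Theta_0^3)/z^2$ is $O(|z|^{-1/2})$ at the origin and $O(|z|^{-3/2})$ at infinity. By Cauchy's theorem its integral over the real axis vanishes. On the negative axis $G$ is purely imaginary, so $\operatorname{Re}\int_0^\infty G\,dz=0$. Substituting $z=1/\tau$ gives

$$\boxed{\,c=\int_0^\infty\big(\theta_1\eta_2\eta_3+\eta_1\theta_2\eta_3+\eta_1\eta_2\theta_3\big)\,d\tau .\,}\tag{19}$$

A similar cancellation underlies known sum rules for moments of Bessel functions [16].

For the cubic lattice, Eq. (19) reads $c=3\int_0^\infty\theta\eta^2d\tau$. Every nonconstant periodic potential has an open gap [17]. Thus $c=0$ if at most one direction is modulated, and $c>0$ otherwise. In the latter case Eq. (17) shows that $T_c<T_0$ at all sufficiently large fillings, even when the depths and periods are unequal.

We return to the lattice (1) and compare $c$ with the single-band coefficient. Split the first integral in Eq. (16) at $E=1$. Let $E_1(\mathbf k)=\sum_\alpha\varepsilon_1(k_\alpha)$ be the lowest three-dimensional band. The part with $E<1$ equals

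$$\big\langle(1/E_1-1)_+\big\rangle-\pi/3 .$$

By Eq. (15), the part with $E>1$ lies between $-3\pi s/2$ and $2\pi s$. By Eq. (14),

$$\frac{C_3}{2J}-2C_3\sigma\le\Big\langle\frac1{E_1}\Big\rangle\le\frac{C_3}{2J}.$$

Collecting these bounds,

$$\Big|\,c-\frac{C_3}{2J}\Big|\le4+7s.\tag{20}$$

In deep lattices $1/J$ is exponentially large, so $c$ reduces to the coefficient in Eq. (3).

### Large fillings

Let $s>0$ and let $T_*$ be the positive root of Eq. (4). Equations (8) and (18) give

$$\boxed{\,\Big|\frac{T_*}{T_c}-1\Big|\le\frac{1/2+4Bs\sqrt{T_*}}{\nu}\le K\,\frac{\ln^2\nu}{\nu^{2/3}}\,}\tag{21}$$

for all $\nu\ge2$, with a constant $K$ that does not depend on $s$.

To check the second inequality, note that $T_*\le(\nu/A)^{2/3}$ and $T_*\le\nu/c$. By Eqs. (2) and (20), there is an $s_0$ such that $c\ge e^{\sqrt s}$ for $s\ge s_0$. If $s\le\max(s_0,\ln^2\nu)$, the first bound on $T_*$ suffices. Otherwise the second gives

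$$s\sqrt{T_*}\le s\,e^{-\sqrt s/2}\nu^{1/2}\le s\,e^{-\sqrt s/6}\nu^{1/6}\le\mathrm{const}\,\nu^{1/6}.$$

The root has the scaling form

$$T_*=\frac\nu c\,F,\qquad F+\sqrt{\frac{\nu}{\nu_\times}}\,F^{3/2}=1,\qquad\nu_\times=\frac{c^3}{A^2}.\tag{22}$$

Here $F$ decreases from $1$ to $0$ as $\nu/\nu_\times$ grows, and $F\approx0.57$ at $\nu=\nu_\times$. In deep lattices $\nu_\times\simeq4.9\times10^{-3}(E_R/J)^3$.

Now let $\nu\to\infty$, with the depth varying in an arbitrary way. Then

$$\boxed{\,\frac{T_c}{2J\nu/C_3}\to1\quad\text{if and only if}\quad\nu J^3\to0 .\,}\tag{23}$$

Indeed, $\nu J^3\to0$ forces $s\to\infty$, and Eqs. (20)–(22) give the limit $1$. Conversely, suppose that $\nu J^3$ stays away from zero along a subsequence. If $s\to\infty$ there, then $F$ stays away from $1$. If $s$ is bounded along a further subsequence, the ratio tends to zero by Eq. (13).

At fixed depth we can go one order further. In the extended zone scheme the bands satisfy $\varepsilon(q)-q^2\to s/2-e_0$ as $|q|\to\infty$ [18]. In the shell $\big||\mathbf q|^2-E\big|\le3s$, the part where some component of $\mathbf q$ stays bounded has volume $O(1)$. Hence

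$$\Delta\mathcal N(E)\sim-\frac\pi4\,\delta\sqrt E,\qquad\delta=3\Big(\frac s2-e_0\Big)>0 .$$

Dominated convergence in Eq. (17) gives $R(T)\sim B\delta\sqrt T$. The exponent $2/3$ in Eq. (21) therefore cannot be improved. Inverting Eq. (17),

$$T_c=T_0-\frac{2c}{3A}\sqrt{T_0}+\frac{c^2}{3A^2}-\frac{2B\delta}{3A}+o(1),\qquad\nu\to\infty.\tag{24}$$

### Arbitrary fillings in deep lattices

Let $E_{\rm TB}=2J\sum_\alpha(1-\cos\pi k_\alpha)$, and let $\nu_{\rm TB}(T)=\langle b(E_{\rm TB}/T)\rangle$ be the single-band critical filling of Ref. [1]. We split $\nu_c=\nu_1+\nu_{\rm ex}$ into the contributions of the lowest band and of all the others.

With $\xi=4J\sigma=O(sJ)$, Eq. (14) gives

$$\nu_{\rm TB}\big((1-\xi)T\big)\le\nu_1(T)\le\nu_{\rm TB}(T).$$

The counting function $\mathcal N_{\rm ex}$ of the excited bands vanishes for $E<1$ and differs from $\mathcal N$ by at most $1$. By Eq. (15),

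$$|\mathcal N_{\rm ex}-\mathcal N_0|\le(1+\pi s)\min(E^{1/2},E^{3/2}).$$

Integrate this against $|b'(E/T)|/T$. Using $|b'(x)|\le x^{-2}$ gives the bound $4(1+\pi s)T$. Using only the term $E^{3/2}$ gives $(6A/\pi)(1+\pi s)T^{3/2}$. Thus

$$|\nu_{\rm ex}-AT^{3/2}|\le4(1+\pi s)\min(T,T^{3/2}).$$

On the other hand, $E_{\rm TB}\le\pi^2J|\mathbf k|^2$. The region $|\mathbf k|\le\min(1,\sqrt{T/J})$ alone then gives

$$\nu_{\rm TB}(T)\ge\kappa\min\big(T/J,(T/J)^{3/2}\big)\ge\frac{\kappa}{J}\min(T,T^{3/2}),$$

with an absolute constant $\kappa>0$.

Put $\Phi(T)=\nu_{\rm TB}(T)+AT^{3/2}$. For large $s$, these estimates combine to give, at all $T>0$,

$$(1-\xi')\,\Phi\big((1-\xi)T\big)\le\nu_c(T)\le(1+\xi')\,\Phi(T),\qquad\xi'=O(sJ).$$

Since $\Phi(T)/T$ increases, we conclude that

$$\boxed{\,T_c=T_\Phi\,[1+O(sJ)],\qquad\text{where}\quad\nu=\nu_{\rm TB}(T_\Phi)+AT_\Phi^{3/2},\,}\tag{25}$$

uniformly in $\nu>0$ as $s\to\infty$. Adding one free-gas term to the single-band equation thus makes it asymptotically exact at every filling.

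## III. The condensed fraction and scaling

In the homogeneous gas the condensed fraction is $1-t^{3/2}$, where $t=T/T_c$. The single-band model gives $1-t$ at large filling [1].

In the full lattice, $n_0=1-\nu_c(T)/\nu$. The monotonicity of $\nu_c(T)/T$ and the inequality $\nu^{(3)}>\nu^{(0)}$ give, for every filling and every $0<T\le T_c$,

$$1-t\le n_0<1-(T/T_0)^{3/2}.\tag{26}$$

At a given temperature and density, the lattice therefore always depletes the condensate.

For large filling, insert $T=tT_c$ into Eq. (18). Then use Eq. (21), together with $cT_*=F\nu$ and $AT_*^{3/2}=(1-F)\nu$. This gives

$$\boxed{\,n_0=1-F\,t-(1-F)\,t^{3/2}+O(\nu^{-2/3}\ln^2\nu),\,}\tag{27}$$

uniformly in $0\le t\le1$ and $s>0$. The linear law and the $3/2$ law are the two ends of one family of curves, labeled by the single parameter $\nu/\nu_\times$.

The heat capacity leaves its single-band value much earlier. In the condensed phase, for a lattice of $N_s$ sites,

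$$\frac{C_v}{N_s}=\int\varphi(E/T)\,d\mathcal N(E),\qquad\varphi(x)=\frac{x^2}{4\sinh^2(x/2)}.\tag{28}$$

Fix $0<t<1$ and let $\nu\to\infty$ and $s\to\infty$. By Eq. (25), $T/J\to\infty$, so the contribution of the lowest band tends to $1$.

For large $s$ all excited bands lie above $\sqrt s$, and three of them lie below $3\sqrt s$. Their contribution is therefore at least $3\varphi(3\sqrt s/T)$.

For an upper bound we use the Golden–Thompson inequality, $\operatorname{Tr}e^{X+Y}\le\operatorname{Tr}(e^Xe^Y)$ [12], which gives

$$\theta(\tau)\le e^{\tau e_0}\,\theta_0(\tau)\,\frac1\pi\int_{-\pi/2}^{\pi/2}e^{-\tau s\sin^2x}\,dx .$$

With $e_0\le\sqrt s$ and $|\sin x|\ge2|x|/\pi$, it follows that $\theta(s^{-1/2})\le e\pi/4$. Since $\varphi(x)\le\mathrm{const}\,e^{-x/2}$, for $T\le\sqrt s/2$ the excited bands contribute at most

$$\mathrm{const}\;\theta(s^{-1/2})^3\,e^{1-\sqrt s/(2T)} .$$

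Thus $C_v/N_s\to1$ exactly when $T_c/\sqrt s\to0$. Any filling equal to a fixed multiple of $\sqrt s/J$ lies in the linear regime (23), and $T_c$ increases with $\nu$. Hence

$$\frac{C_v}{N_s}\to1\quad\text{if and only if}\quad\frac{\nu J}{\sqrt s}\to0.\tag{29}$$

In the wide window $\sqrt s/J\ll\nu\ll J^{-3}$, the single-band model fails for the heat capacity but still gives the correct $T_c$ and $n_0$. The reason is that the excited bands hold about $AT^{3/2}$ atoms per site, far fewer than the $C_3T/2J$ thermal atoms in the lowest band.

## IV. Conclusion

We have treated the ideal Bose gas in a cubic optical lattice with its full spectrum. A lattice with the same profile along each modulated direction lowers the critical temperature at every filling, and each further direction lowers it again.

At large filling, $T_c$ and the condensed fraction follow the crossover laws (22) and (27), with errors that are uniform in the depth. The linear laws of Ref. [1] are their limits for $\nu\ll(E_R/J)^3$. Beyond that scale the homogeneous power laws return, with the shift of $T_c$ given by Eqs. (19) and (24).

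Two questions remain open. We have not proved that $T_c$ decreases monotonically with the depth, as the numerical results of Refs. [8–10] suggest. For unequal profiles in two or three directions, we have proved $T_c<T_0$ only at sufficiently large filling.
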